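\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}

\title{Matrices with vanishing permanent over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $z_n(q)$ be the number of $n\times n$ matrices over $\FF_q$ whose permanent is zero.
We prove that in each odd characteristic, $z_n(q)$ is a polynomial in $q$ if and only if $n\le 3$.
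For $n=4$ we give an exact formula, which involves a cusp form of weight $3$ and level $12$.
The Galois representation of this form occurs in the cohomology of the permanent hypersurface for every $n\ge4$.
We also show that the point counts of finitely many varieties cannot express all the functions $z_n$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{permanent} of an $n\times n$ matrix $A=(a_{ij})$ is
\[\per A=\sum_{\sigma\in\mathfrak S_n}a_{1\sigma(1)}\cdots a_{n\sigma(n)}.\]
Let $Z_n\subset\mathbb A^{n^2}_{\ZZ}$ be the hypersurface $\per=0$, and put $z_n(q)=|Z_n(\FF_q)|$.
The corresponding count for the determinant is the polynomial $q^{n^2}-\prod_{i=0}^{n-1}(q^n-q^i)$.
The permanent and the determinant agree in characteristic $2$, so \emph{$q$ is odd throughout}.

Much less is known about $z_n(q)$.
Dolinar--Guterman--Kuzma--Orel (\cite{DGKO}) showed that $z_3(q)$ is a polynomial, and gave bounds for $n\ge4$.
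Budrevich--Guterman (\cite{BG}) proved that the permanent has fewer zeros than the determinant for $n\ge 3$.
Scheinerman (\cite{Sch}) found $z_n(3)$ for $n\le5$ by computer.
The behavior as $n\to\infty$ was studied in \cite{GGK,HKS}, and Sun--Yang--Zeng (\cite{SYZ}) proved that $z_n(q)\sim q^{n^2-1}$; see \cite{Exp} for an exponential error term.
As far as we know, for no $n\ge4$ has there been a formula for $z_n(q)$, or a proof or disproof that it is a polynomial.

We settle the question of polynomiality for all $n$, and find the formula for $n=4$.
Both results involve the newform
\[f=\eta(2\tau)^3\eta(6\tau)^3=\sum_{m\ge1}a_mx^m=x-3x^3+2x^7+9x^9-22x^{13}+\cdots,\qquad x=e^{2\pi i\tau}.\]
It has weight $3$, level $12$ and character $\chi=\left(\frac{\cdot}{3}\right)$.
It has complex multiplication, and for primes $p\ge5$ (see \cite{SB})
\begin{equation}\label{cm}
a_p=\begin{cases}2(u^2-3v^2)&\text{if }p\equiv1\pmod 3\text{ and }p=u^2+3v^2,\\0&\text{if }p\equiv2\pmod 3.\end{cases}
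\end{equation}
For an odd prime $p$, let $\alpha_p,\beta_p$ be the roots of $T^2-a_pT+\chi(p)p^2$, and set $b(p^r)=\alpha_p^r+\beta_p^r$.
Thus $b(p)=a_p$ and $b(3^r)=(-3)^r$.

\begin{theorem}\label{four}
For every odd prime power $q$,
\begin{align*}
z_4(q)=q^{15}&+q^4(q-1)\bigl(8q^7+32q^6-180q^5+350q^4-379q^3+244q^2-88q+14\bigr)\\
&+q^3(q-1)^7\,b(q).
\end{align*}
\end{theorem}

For example, $z_4(3)=17116353$.

\begin{theorem}\label{main}
Let $n\ge4$.
\begin{enumerate}
\item Let $p$ be any odd prime. No polynomial $P$ satisfies $z_n(p^r)=P(p^r)$ for all large $r$.
\item Let $K/\QQ$ be any finite Galois extension. No polynomial $P$ satisfies $z_n(p)=P(p)$ for all large primes $p$ that split completely in $K$.
\end{enumerate}
In particular, $p\mapsto z_n(p)$ is not polynomial on residue classes.
\end{theorem}

The proof also gives information about cohomology.
Let $V$ be the two-dimensional $2$-adic representation of $\Gal(\overline\QQ/\QQ)$ attached to $f$, normalized so that geometric Frobenius at $p\ge5$ has trace $a_p$.

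\begin{corollary}\label{coh}
For $n\ge4$, at least $n+4$ distinct Tate twists of $V$ are composition factors of $H^*_c(Z_{n,\overline\QQ};\overline\QQ_2)$.
The class of $Z_n$ in the Grothendieck ring of $\overline\QQ$-varieties is not a polynomial in the class of the affine line.
\end{corollary}

One might still hope to write every $z_n(p)$ in terms of $p$, $a_p$ and a few similar quantities.
This is impossible too.

\begin{theorem}\label{infinite}
Let $X_1,\dots,X_s$ be separated schemes of finite type over $\ZZ$.
For infinitely many $n$, there is no polynomial $P$ with rational coefficients such that
\[z_n(p)=P\bigl(p,|X_1(\FF_p)|,\dots,|X_s(\FF_p)|\bigr)\quad\text{for all large primes }p.\]
\end{theorem}

The closest earlier results of this kind concern determinants with prescribed zero entries and graph hypersurfaces; see Stembridge (\cite{Ste}), Belkale--Brosnan (\cite{BB}) and Brown--Schnetz (\cite{BS}).
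There one may choose the graph, whereas here there is a single hypersurface for each $n$.
It is easy to find strata of $Z_n$ built from $Z_4$, but other strata could cancel their contribution.
We exclude this by expanding the count in powers of $q-1$.
The cusp form first appears at order $n+3$, and only one term contributes to it there.
Theorem~\ref{infinite} comes instead from the action of permutations on rows and columns.

The use of the torus action to expand a matrix count at $q=1$ follows Lewis--Liu--Morales--Panova--Sam--Zhang (\cite{LLMPSZ}).
The variety of $3\times4$ matrices that we count in Section~\ref{counting} was studied algebraically in \cite{Kir,BCMV}.
The surface that we find inside it belongs to Verrill's pencil of K3 surfaces (\cite{Ver}).
It is fibered in cubics from one of Beauville's families (\cite{Bea}), and its relation to $f$ is that of a known elliptic modular surface (compare \cite{LY}).

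\section{Symmetries of the permanent}\label{symmetries}

The hypersurface $Z_n$ is preserved by scaling rows and columns, and by permuting them.
In this section we derive one counting statement from each symmetry.
Section~\ref{traces} turns these into statements about Galois representations, and proves the main results assuming the counts for $n\le4$.
Those counts are carried out in Section~\ref{counting}.

Let $U_n$ be the complement of $Z_n$, and put $u_n(q)=q^{n^2}-z_n(q)$.
The \emph{support} of a matrix $A$ is the bipartite graph whose vertices are the rows and the columns, with an edge $ij$ when $a_{ij}\ne0$.

For each connected spanning subgraph $\Gamma$ of $K_{n,n}$, choose a spanning tree.
Let $W_\Gamma$ be the $\ZZ$-scheme of matrices with invertible permanent whose entries are $1$ on this tree, invertible on $\Gamma$, and zero outside $\Gamma$.
Set
\[W_n=\bigsqcup_\Gamma W_\Gamma,\qquad w_n(q)=|W_n(\FF_q)|.\]
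If a partition $\lambda$ of $n$ has $m_j$ parts equal to $j$, write
\[\ell(\lambda)=\sum_jm_j,\qquad N_\lambda=\frac{(n!)^2}{\prod_j(j!)^{2m_j}\,m_j!}.\]

\begin{proposition}\label{expansion}
For all $n\ge1$,
\[u_n(q)=\sum_{\lambda\vdash n}N_\lambda\,(q-1)^{2n-\ell(\lambda)}\prod_iw_{\lambda_i}(q).\]
\end{proposition}

\begin{proof}
Suppose $\per A\ne0$.
Then the support of $A$ has a perfect matching, so each of its components has equally many rows and columns.
The permanent of $A$ is the product of the permanents of the corresponding square blocks.
There are $N_\lambda$ ways to divide the rows and columns into square blocks of sizes $\lambda_i$.

It remains to count the $j\times j$ matrices with nonzero permanent and a given connected support $\Gamma$.
Row and column scalings act through a torus of rank $j+j-1$.
This torus acts simply transitively on the labelings of the chosen spanning tree by nonzero scalars.
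Hence there are $(q-1)^{2j-1}|W_\Gamma(\FF_q)|$ such matrices.
Finally, $\sum_i(2\lambda_i-1)=2n-\ell(\lambda)$.
\end{proof}

For permutations we use the classical fact that the size of a finite set with an action of a $3$-group is congruent modulo $3$ to the number of fixed points.

\begin{proposition}\label{congruence}
Let $m=3^j$ with $j\ge2$, and let $p>m+2$ be a prime with $p\equiv2\pmod3$.
Then $z_{m+3}(p)$ is divisible by $3$ if and only if $6(m-1)(m+2)$ is not a square modulo $p$.
\end{proposition}

\begin{proof}
Let $\ZZ/3\times\ZZ/m$ act on $\{1,\dots,m+3\}$ by rotating the first $3$ and the last $m$ indices.
Two copies of this group act on $Z_{m+3}(\FF_p)$, one on the rows and one on the columns.
A matrix is fixed exactly when it is constant on each of the four blocks.
Let $a$ and $d$ be its values on the diagonal blocks of sizes $3$ and $m$, and let $c,c'$ be its values on the other two.
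Sort permutations by the image of $\{1,2,3\}$.
This shows that the permanent is
\[3!\,m!\;d^{m-3}\sum_{k=0}^3\binom3k\binom mk(ad)^{3-k}(cc')^k.\]
Let $\nu$ be the number of roots in $\FF_p$ of
\[g(x)=1+3mx+3\binom m2x^2+\binom m3x^3.\]
Note that $3!\,m!$ and $\binom m3$ are nonzero in $\FF_p$.

The permanent vanishes for all $p^3$ fixed matrices with $d=0$.
If $d\ne0$, it vanishes exactly when either $a=cc'=0$, or $a\neq0$ and $cc'/ad$ is a root of $g$.
Therefore
\[z_{m+3}(p)\equiv p^3+(p-1)(2p-1)+(p-1)^3\nu\equiv 2+\nu\pmod3.\]
The discriminant of $g$ is $\frac32m^2(m+1)^2(m-1)(m+2)$, which is nonzero in $\FF_p$.
If it is not a square then $\nu=1$.
If it is a square then $\nu$ is $0$ or $3$.
\end{proof}

\section{Point counts and cohomology}\label{traces}

\subsection{The trace formula}

Let $k$ be either $\FF_p$ with $p$ odd, or a finite Galois extension of $\QQ$.
Let $R_k$ be the Grothendieck ring of continuous finite-dimensional $\overline\QQ_2$-representations of $\Gal(\bar k/k)$.
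If $k$ is a number field, we require these to be unramified at almost all places.
For a separated scheme $X$ of finite type over $\ZZ$, put
\[[X]=\sum_i(-1)^i\bigl[H^i_c(X_{\bar k};\overline\QQ_2)\bigr]\in R_k,\qquad L=[\mathbb A^1]=[\overline\QQ_2(-1)].\]

We use the term \emph{Frobenius element of norm $q$} as follows.
If $k=\FF_p$, it means the $r$th power of geometric Frobenius, and $q=p^r$.
If $k$ is a number field, it means a geometric Frobenius at a place above a completely split prime $p$, and $q=p$.
Apart from finitely many norms, these elements $F$ satisfy the Grothendieck--Lefschetz formula
\begin{equation}\label{GL}
\Tr(F\mid[X])=|X(\FF_q)|;
\end{equation}
see \cite[Chapter 4]{Ser}.

An element of $R_k$ is determined by its traces at the Frobenius elements of large norm.
For $k=\FF_p$, this is the linear independence of the sequences $(\alpha^r)_r$ for distinct $\alpha\neq0$.
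For a number field, it follows from the Chebotarev density theorem and the linear independence of characters, since the places of degree one have density one.
So every polynomial identity with integer coefficients among $q$ and point counts yields the same identity in $R_k$.

We also write $V$ for the element of $R_k$ whose traces are $b(q)$.
For a number field, this is the restriction of the representation in the introduction.
For $k=\FF_p$ with $p\ge5$, it has Frobenius eigenvalues $\alpha_p,\beta_p$.
For $k=\FF_3$, it has the single eigenvalue $-3$.
In each case it is the class of an actual representation.

\subsection{Multiplicity polynomials}

Let $\sigma$ be an irreducible representation.
The twists $\sigma\otimes L^j$, for $j\in\ZZ$, are pairwise nonisomorphic because their determinants differ.
For $x\in R_k$, define
\[m_\sigma(x)=\sum_j(\text{multiplicity of }\sigma\otimes L^j\text{ in }x)\,T^j\in\ZZ[T,T^{-1}].\]
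The map $m_\sigma$ is additive, and $m_\sigma(Lx)=T\,m_\sigma(x)$.
Call $\sigma$ \emph{non-Tate} if it is not a power of $L$.
In that case $m_\sigma$ vanishes on $\ZZ[L]$.

\begin{lemma}\label{nontate}
For every $k$ as above, $V$ has a non-Tate composition factor.
\end{lemma}

\begin{proof}
This is clear for $k=\FF_3$.
In the other cases, if it failed, then $\alpha_p$ and $\beta_p$ would be powers of $p$ for some prime $p\ge5$.
By \eqref{cm} both have absolute value $p$, so $a_p=2p$.
This contradicts \eqref{cm}, because a prime is not a square.
\end{proof}

\subsection{The counts for $n\le4$ and the proof of Theorem~\ref{main}}

In Section~\ref{counting} we prove Theorem~\ref{four} and recover the known formulas
\[u_2(q)=(q^2-q)(q^2-1),\qquad u_3(q)=(q^3-q^2)(q^6-5q^3+6q^2-3q+1).\]
With $t=q-1$ and $w_1=1$, Proposition~\ref{expansion} reads
\begin{align*}
u_2&=t^2(2+tw_2),\\
u_3&=t^3(6+9tw_2+t^2w_3),\\
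u_4&=t^4\bigl(24+72tw_2+t^2(16w_3+18w_2^2)+t^3w_4\bigr).
\end{align*}
Solving these equations gives Table~\ref{wtable}.

\begin{table}[ht]
\begin{tabular}{ll}\toprule
$j$&$w_j(q)$\\\midrule
$1$&$1$\\
$2$&$q+2$\\
$3$&$q^4+4q^3+10q^2+15q+12$\\
$4$&$q^9+6q^8+21q^7+56q^6+118q^5+172q^4+266q^3$\\
&$\qquad{}+322q^2+288q+144-q^3b(q)$\\\bottomrule
\end{tabular}
\medskip
\caption{The number of points of $W_j$ over $\FF_q$, for $q$ odd.}\label{wtable}
\end{table}

\begin{proposition}\label{leading}
Let $n\ge4$, and let $\sigma$ be a non-Tate irreducible representation of $\Gal(\bar k/k)$. Then
\[m_\sigma([Z_n])\equiv\frac{(n!)^2}{(4!)^2\,(n-4)!}\;T^3(T-1)^{n+3}\,m_\sigma(V)\pmod{(T-1)^{n+4}}.\]
In particular, if $\sigma$ is a composition factor of $V$, then $m_\sigma([Z_n])$ vanishes at $T=1$ to order exactly $n+3$.
\end{proposition}

\begin{proof}
By Proposition~\ref{expansion} and \eqref{GL},
\[[Z_n]=L^{n^2}-\sum_{\lambda\vdash n}N_\lambda\,(L-1)^{2n-\ell(\lambda)}\prod_i[W_{\lambda_i}].\]
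Apply $m_\sigma$, and note that $2n-\ell(\lambda)=n+\sum_i(\lambda_i-1)$.

If $\sum_i(\lambda_i-1)\ge4$, the term indexed by $\lambda$ contributes a multiple of $(T-1)^{n+4}$.
If all parts of $\lambda$ are at most $3$, the term lies in $\ZZ[L]$ by Table~\ref{wtable}, and contributes zero.
The only partition left is $(4,1^{n-4})$.
Table~\ref{wtable} gives $[W_1]=1$ and $m_\sigma([W_4])=-T^3m_\sigma(V)$, which proves the congruence.

If $\sigma$ occurs in $V$, then $m_\sigma(V)$ is nonzero and has nonnegative coefficients.
Its value at $T=1$ is therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $k=\FF_p$ for (1) and $k=K$ for (2), and suppose that $P$ exists.
It takes integer values at infinitely many integers, so $cP$ has integer coefficients for some integer $c\ge1$.
Then $c[Z_n]=(cP)(L)$ in $R_k$.
Hence $m_\sigma([Z_n])=0$ for every non-Tate $\sigma$, which contradicts Lemma~\ref{nontate} and Proposition~\ref{leading}.
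The last assertion of the theorem is the case of cyclotomic $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coh}]
The representation attached to a cuspidal newform is irreducible (\cite{Rib}), so we may take $k=\QQ$ and $\sigma=V$.
By the Vandermonde determinant, a nonzero Laurent polynomial with $s$ terms vanishes at $1$ to order less than $s$.
Thus $m_V([Z_n])$ has at least $n+4$ terms.

An identity in the Grothendieck ring of $\overline\QQ$-varieties already holds over some finite Galois extension $K$ of $\QQ$.
If the class of $Z_n$ were a polynomial in that of $\mathbb A^1$, we would get $[Z_n]\in\ZZ[L]$ in $R_K$.
We have just excluded this.
\end{proof}

\subsection{Ramification and the proof of Theorem~\ref{infinite}}

Choose a finite set $S$ of primes, containing $2$ and $3$, outside which all the representations $H^i_c(X_{a,\overline\QQ};\QQ_3)$ are unramified and satisfy the trace formula (\cite[Chapter 4]{Ser}).
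Let $\QQ_S$ be the maximal extension of $\QQ$ unramified at the primes outside $S$.

Fix a prime $r\notin S$.
If $r$ divides $3^j-1$, then $v_r(3^{jr}-1)=v_r(3^j-1)+1$.
So $v_r(3^j-1)$ is odd for infinitely many $j\ge2$.
Take such a $j$, and put $m=3^j$ and $n=m+3$.
Since $m+2\equiv3\pmod r$, the quadratic field
\[E=\QQ\Bigl(\sqrt{6(m-1)(m+2)}\Bigr)\]
is ramified at $r$.
In particular, $E\not\subset\QQ_S$.

Suppose that a polynomial $P$ as in the theorem exists for this $n$.
Substitute into $P$ the characters of $\QQ_3(-1)$ and of the virtual representations $\sum_i(-1)^iH^i_c(X_{a,\overline\QQ};\QQ_3)$.
We get a continuous class function $h\colon\Gal(\QQ_S/\QQ)\to\QQ_3$ whose value at geometric Frobenius at $p$ is $z_n(p)$ for all large $p$.
Its reduction modulo $3\ZZ_3$ is locally constant.
The reduction therefore factors through $\Gal(M/\QQ)$ for some finite Galois extension $M\subset\QQ_S$, and we may assume that $\sqrt{-3}\in M$.

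The fields $E$ and $M$ are linearly disjoint.
By the Chebotarev density theorem, there are arbitrarily large primes $p,p'\equiv2\pmod3$ with the same Frobenius class in $\Gal(M/\QQ)$, such that $p$ splits in $E$ and $p'$ is inert in $E$.
Then $z_n(p)\equiv z_n(p')\pmod3$, which contradicts Proposition~\ref{congruence}. \qed

\section{Counting matrices of size at most four}\label{counting}

Let $d_n(q)$ be the number of $(n-1)\times n$ matrices over $\FF_q$ all of whose maximal square submatrices have permanent zero.
The permanent of an $n\times n$ matrix is a linear form in the last row, with these smaller permanents as its coefficients.
Hence
\begin{equation}\label{lastrow}
z_n(q)=q^{n^2-1}+q^{n-1}(q-1)\,d_n(q).
\end{equation}
Clearly $d_2(q)=1$.

We regard a $2\times2$ permanent as a symmetric bilinear form in the columns:
\[\langle(b,c),(b',c')\rangle=bc'+b'c.\]
This makes $\FF_q^2$ a hyperbolic plane.
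Its isotropic lines are the two axes, and each is its own orthogonal complement.
The other $(q-1)^2$ nonzero vectors are anisotropic, and the orthogonal complement of each is an anisotropic line.

Now $d_3(q)$ counts triples of pairwise orthogonal vectors.
There are $2q^3-1$ triples contained in an axis.
Any other triple contains an anisotropic vector.
The remaining two vectors then lie on an anisotropic line, so at least one of them is zero.
Separating triples with one and with two nonzero vectors gives
\begin{equation}\label{dthree}
d_3(q)=2q^3-1+3(q-1)^2+3(q-1)^3=5q^3-6q^2+3q-1.
\end{equation}
This recovers the count for $n=3$ in \cite{DGKO}.

\subsection{Computing $d_4(q)$}

Scaling and permuting columns, we may assume that the first row of a $3\times4$ matrix consists of $k$ ones followed by zeros.
Call this row $(\epsilon_1,\dots,\epsilon_4)$.
Let $v_i=(b_i,c_i)$ be the rest of column $i$, and put $p_{ij}=\langle v_i,v_j\rangle$.
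The four equations are
\begin{equation}\label{equations}
\epsilon_ip_{jl}+\epsilon_jp_{il}+\epsilon_lp_{ij}=0\qquad(1\le i<j<l\le4).
\end{equation}
If $e_k$ is their number of solutions $(v_1,\dots,v_4)$, then
\begin{equation}\label{dfour}
d_4(q)=\sum_{k=0}^4\binom4k(q-1)^ke_k.
\end{equation}
The values of $e_k$ are listed in Table~\ref{etable}, and we verify them in turn.

\begin{table}[ht]
\begin{tabular}{ll}\toprule
$k$&$e_k$\\\midrule
$0$&$q^8$\\
$1,\,2$&$q^2(5q^3-6q^2+3q-1)$\\
$3$&$q^5+3q^4-3q^3$\\
$4$&$3q^4+14q^3-30q^2+14q+(q-1)^2b(q)$\\\bottomrule
\end{tabular}
\medskip
\caption{The number of solutions of \eqref{equations} when the first row has $k$ ones.}\label{etable}
\end{table}

\subsubsection{The cases $k\le2$}
For $k=0$ there is no condition.
For $k=1$, the equations say that $v_2,v_3,v_4$ are pairwise orthogonal.
For $k=2$, they say that $v_1+v_2,v_3,v_4$ are pairwise orthogonal.
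In both cases $v_1$ is free, so $e_1=e_2=q^2d_3(q)$.

\subsubsection{The case $k=3$}
The equations involving column $4$ are
\[p_{14}+p_{24}=p_{14}+p_{34}=p_{24}+p_{34}=0.\]
As $q$ is odd, they say that $v_4$ is orthogonal to $v_1,v_2,v_3$.
The remaining equation is $p_{12}+p_{13}+p_{23}=0$.

If $v_4=0$, this is the vanishing of a bilinear form of determinant $2$ in $(b_1,b_2,b_3)$ and $(c_1,c_2,c_3)$.
It has $q^5+q^3-q^2$ solutions.

If $v_4$ is nonzero and isotropic, then $v_1,v_2,v_3$ lie on the axis through $v_4$.
All $q^3$ choices are solutions.

If $v_4$ is anisotropic, then $v_i=y_iv$ for $i\le 3$, where $v$ is a fixed anisotropic vector.
The equation becomes $y_1y_2+y_1y_3+y_2y_3=0$.
This nondegenerate ternary form has $q^2$ zeros.

Altogether,
\[e_3=q^5+q^3-q^2+2(q-1)q^3+(q-1)^2q^2=q^5+3q^4-3q^3.\]

\subsubsection{The case $k=4$}
Put $B=\sum b_j$ and $C=\sum c_j$.
The permanent obtained by omitting column $i$ is
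\[P_i=(B-b_i)(C-c_i)-\sum_{j\ne i}b_jc_j.\]
Make the invertible change of variables $x_i=B-2b_i$, $y_i=C-2c_i$.
Then $\sum x_j=2B$, $\sum y_j=2C$ and $\sum x_jy_j=4\sum b_jc_j$.
It follows that
\[8P_i=4x_iy_i+\Bigl(\sum x_j\Bigr)\Bigl(\sum y_j\Bigr)-2\sum x_jy_j.\]
So all four $P_i$ vanish if and only if, for some $\kappa\in\FF_q$,
\begin{equation}\label{kappa}
x_1y_1=\dots=x_4y_4=\kappa,\qquad\Bigl(\sum x_j\Bigr)\Bigl(\sum y_j\Bigr)=4\kappa.
\end{equation}

First let $\kappa=0$, and fix a nontrivial additive character $\psi$.
The sum $\sum_{xy=0}\psi(\xi x+\xi'y)$ equals $2q-1$, $q-1$ or $-1$, according as two, one or none of $\xi,\xi'$ vanish.
Among the tuples with all $x_iy_i=0$, the number with $\sum x_j=0$ is therefore
\[q^{-1}\bigl((2q-1)^4+(q-1)^5\bigr)=q^4+11q^3-22q^2+14q-3.\]
The number with $\sum x_j=\sum y_j=0$ is
\[q^{-2}\bigl((2q-1)^4+2(q-1)^5+(q-1)^2\bigr)=2q^3+6q^2-12q+5.\]
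By inclusion--exclusion, \eqref{kappa} has $2q^4+20q^3-50q^2+40q-11$ solutions with $\kappa=0$.

If $\kappa\ne0$, then $y_i=\kappa/x_i$, and the last equation does not depend on $\kappa$.
It is also invariant under scaling $x$, so we may normalize $x_4=1$.
This gives $(q-1)^2|X(\FF_q)|$ solutions, where
\[X=\bigl\{(x_1,x_2,x_3)\in\mathbb G_m^3:(1+x_1+x_2+x_3)(1+x_1^{-1}+x_2^{-1}+x_3^{-1})=4\bigr\}.\]
The value of $e_4$ in Table~\ref{etable} now follows from the next proposition.

\begin{proposition}\label{surface}
For every odd $q$, we have $|X(\FF_q)|=q^2-4q+11+b(q)$.
\end{proposition}

\subsection{Counting points on the surface $X$}

Let $p$ be the characteristic of $\FF_q$.
We fiber $X$ by the nonzero function $w=1+x_1+x_2+x_3$.
The fiber $X_w$ is given by
\[\sum x_i=w-1,\qquad\sum x_i^{-1}=\frac{4-w}{w}.\]
Put $\mu=(w-1)(4-w)/w=5-w-4/w$, and let $E_w\subset\PP^2$ be the cubic
\[(x_1+x_2+x_3)(x_1x_2+x_1x_3+x_2x_3)=\mu\,x_1x_2x_3.\]
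The values $\mu=\infty,0,1,9$ correspond to $w\in\{0,\infty\}$, $w\in\{1,4\}$, $w=2$ and $w=-2$, respectively.
Set
\[Y=\PP^1_{\FF_p}\setminus\{0,\infty,1,4,2,-2\}.\]
For $p\ge5$ the six omitted points are distinct.
For $p=3$ we have $1=4=-2$.

\subsubsection{The fibers}
For finite $\mu$, the cubic has exactly six points outside the torus.
They are the permutations of $[1:0:0]$ and $[0:1:-1]$, and all are smooth points.
At a singular point in the torus we have $\sum x_j^{-1}=x_i^{-2}\sum x_j$ for all $i$.
Then either both sums vanish or all the $x_i^2$ are equal, so $\mu\in\{0,1,9\}$.
Thus $E_w$ is smooth for $w\in Y$, and we write
\[|E_w(\FF_q)|=q+1-t_w,\qquad \Sigma=\sum_{w\in Y(\FF_q)}t_w.\]

The singular fibers that we need are the following.
\begin{itemize}
\item For $\mu=\infty$ and $\mu=1$ we get the triangles
\[x_1x_2x_3=0\quad\text{and}\quad(x_1+x_2)(x_1+x_3)(x_2+x_3)=0.\]
\item For $\mu=0$ and $p\ge5$ we get a line and a smooth conic.
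They meet at the two points $[1:\omega:\omega^2]$, where $\omega$ is a primitive cube root of unity.
\item For $\mu=9$ and $p\ge5$ we get an irreducible cubic with a node at $[1:1:1]$.
Its tangent cone $\sum_{i<j}(x_i-x_j)^2=0$ splits over $\FF_q$ exactly when $\chi(q)=1$.
\end{itemize}

If $w\ne1,4$, each torus point of $E_w$ has a unique representative with $\sum x_i=w-1$.
Hence $|X_w(\FF_q)|=|E_w(\FF_q)|-6$.
This equals $q-5-t_w$ for $w\in Y(\FF_q)$, and $3q-6$ for $w=2$.
For $p\ge5$ and $w=-2$, it equals $q-5-\chi(q)$.

If $p\ge5$, the fiber $X_1$ is in bijection with the torus points of the projective line $\sum x_i=0$ at which $\sum x_i^{-1}\ne0$.
There are $(q-2)-(1+\chi(q))$ of these.
Inverting the coordinates shows that $X_4$ has the same number of points.
If $p=3$, the fiber $X_1$ is given by $\sum x_i=\sum x_i^{-1}=0$.
The $x_i$ are then the three roots of $T^3-x_1x_2x_3$, so they are equal, and there are $q-1$ points.

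Adding up the fibers gives, for every odd $q$,
\begin{equation}\label{fibersum}
|X(\FF_q)|=q^2-4q+8-3\chi(q)-\Sigma.
\end{equation}

\subsubsection{Torsion points}
Set $x_3=1$ and $s=x_1+x_2$.
On $E_w$ we have $x_1x_2=s(s+1)/(\mu-1-s)$, and therefore
\[(x_1-x_2)^2=\frac{s\,(s+w)(s+4/w)}{s+(w-2)^2/w}.\]
So $E_w$ is a double cover of the $s$-line with four rational branch points.
Take the point above $s=0$ as the origin.
We obtain an elliptic curve over $Y$ with a basis of its $2$-torsion.
One cross-ratio $\varrho$ of the branch points satisfies
\begin{equation}\label{crossratio}
\varrho=\frac{w^3(4-w)}{16(w-1)},\qquad 1-\varrho=\frac{(w-2)^3(w+2)}{16(w-1)}.
\end{equation}

The cyclic permutation of the coordinates fixes only the points $[1:\zeta:\zeta^2]$ with $\zeta^3=1$.
For $w\in Y$, none of these lies on $E_w$.
The permutation thus acts as translation by a section of order $3$.

Let $\cF$ be the $2$-adic local system on $Y$ with stalks $H^1(E_w)$, and let $\iota\colon Y\to\PP^1$ be the inclusion.
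The $j$-invariant is nonconstant by \eqref{crossratio}.
Hence $\cF$ is geometrically irreducible, and the only nonzero cohomology group of $\iota_*\cF$ is
\[H=H^1(\PP^1_{\overline\FF_p};\iota_*\cF).\]
At each singular fiber listed above, the reduction is multiplicative and the stalk of $\iota_*\cF$ is a line.
Frobenius acts on this line by $1$ at $w=0,\infty,2$.
For $p\ge5$, it acts by $\chi(q)$ at $w=1,4,-2$.

\subsubsection{Characteristic $p\ge5$}
The trace formula on $\PP^1$ gives
\[\Sigma+3+3\chi(q)=-\Tr(\mathrm{Frob}_q\mid H).\]

Let $\cY$ be the fine moduli curve over $\FF_p$ of elliptic curves with a basis of the $2$-torsion and a point of order $3$.
It is smooth and geometrically connected, and $j$ has degree $6\cdot8/2=24$ on it.
Our family defines a morphism $Y\to\cY$.
By \eqref{crossratio}, $\varrho$ has degree $4$ in $w$.
So $j$ has degree $24$ on $Y$ as well, and its poles are exactly the six omitted points.
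The morphism is therefore an isomorphism.

Dividing by the first point of order $2$ identifies $\cY$ with the moduli curve of elliptic curves with a cyclic subgroup of order $4$ and a point of order $3$.
This replaces the universal curve by an isogenous one, and so does not change $\cF$.
We can now apply the Eichler--Shimura relation in the form proved by Deligne (\cite{Del}).
It says that for $p\nmid12$, the characteristic polynomial of $\mathrm{Frob}_p$ on $H$ is
\[\det\bigl(T^2-T_p\,T+\langle p\rangle p^2\ \big|\ S_3(\Gamma_0(4)\cap\Gamma_1(3))\bigr),\]
where $T_p$ and $\langle p\rangle$ are the Hecke and diamond operators.
This space of cusp forms is $S_3(\Gamma_0(12),\chi)$, which is spanned by $f$.
Hence $\Tr(\mathrm{Frob}_q\mid H)=b(q)$, and
\begin{equation}\label{sigma}
\Sigma=-b(q)-3-3\chi(q).
\end{equation}

\subsubsection{Characteristic $3$}
Here $\varrho=-w^3$.
So $j$ is finite at $w=1$, and the reduction there is good or additive.
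Accordingly, the inertia invariants of $\cF$ at $w=1$ have codimension $\delta=0$ or $\delta=2$.
Since the $2$-torsion is rational, the monodromy group of $\cF$ is a pro-$2$ group.
In particular $\cF$ is tame.
The Grothendieck--Ogg--Shafarevich formula gives
\[\dim H=(1+1+1+\delta)-4.\]
It follows that $\delta=2$ and $\dim H=1$.

Let $\alpha$ be the eigenvalue of $\mathrm{Frob}_3$ on $H$.
For $q=3^r$, the trace formula reads $\Sigma+3=-\alpha^r$.
The set $Y(\FF_3)$ is empty, so $\alpha=-3$.
Since $\chi(q)=0$ and $b(3^r)=(-3)^r$, equation \eqref{sigma} holds in this case too.

\medskip

Substituting \eqref{sigma} into \eqref{fibersum} proves Proposition~\ref{surface}, and completes Table~\ref{etable}.
Equation \eqref{dfour} now gives
\[d_4(q)=8q^8+32q^7-180q^6+350q^5-379q^4+244q^3-88q^2+14q+(q-1)^6b(q).\]
Together with \eqref{lastrow}, this proves Theorem~\ref{four}.

\end{document}
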